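\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fl}{\lfloor\Delta\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Elliptic complements of singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

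\begin{document}

\begin{abstract}
Let \(F\) be a squarefree homogeneous polynomial of degree \(d\), with
arbitrary singularities. We show that \(\PP^n\setminus\{F=0\}\) can fail to
be elliptic, or equivalently Oka, only if \(dF\wedge\eta=0\) for a nonzero
polynomial differential form \(\eta\) of weight less than \(d\). This
criterion contains the known positive results for cubics and for smooth
hypersurfaces.

For \(d\leqslant5\) we prove that the complement is Oka exactly when it is
special in the sense of Campana, and for \(d=4\) we list all cases. The
proofs rest on a structure theorem for quasi-projective manifolds that are
not Oka.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is \emph{Oka} if holomorphic maps to it from
neighborhoods of compact convex sets in Euclidean spaces can be approximated
by entire maps. By Gromov's work \cite{Gromov}, this holds for
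\emph{elliptic} manifolds, those carrying a dominating holomorphic spray, and
the two notions coincide on Stein manifolds; see
\cite[Corollary~5.6.14 and Proposition~5.6.15]{Book}. In particular, they
coincide on complements of projective hypersurfaces.

Forstneri\v c and L\'arusson asked whether hypersurfaces of low degree have
Oka complements \cite[Problems~B and~E]{FL}. Hanysz settled hyperplane
arrangements \cite{Hanysz}, and Kusakabe settled quadrics and irreducible
singular plane cubics \cite{Kusakabe}. Xie then classified all cubics: the
complement fails to be Oka only for three distinct hyperplanes of a pencil
\cite[Theorem~1.1]{Xie}. Most recently, An, Du, Guo, Wang, and Xie proved that
a \emph{smooth} hypersurface of degree \(d\) in \(\PP^n\) has Oka complement
if and only if \(d\leqslant n+1\) \cite[Theorem~1.11]{ADGWX}.

The cubic exception occurs in every dimension, so no such inequality can
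govern singular hypersurfaces. Our main theorem says where exceptions come
from, in every degree. Give each \(x_i\) and each \(dx_i\) weight one.

\begin{theorem}\label{thm:main}
Let \(F\in\C[x_0,\ldots,x_n]\) be squarefree and homogeneous of degree
\(d\geqslant1\). Suppose that no nonzero homogeneous polynomial differential
form \(\eta\) of weight less than \(d\) satisfies
\[
dF\wedge\eta=0 .
\]
Then \(\PP^n\setminus\{F=0\}\) is holomorphically elliptic and Oka.
\end{theorem}

Repeated factors do not affect the complement, so it is no restriction that
\(F\) is squarefree. Let \(\gamma\geqslant2\) be the codimension of
\(\{dF=0\}\) in \(\C^{n+1}\). By the de Rham--Saito lemma \cite{Saito}, a
\(k\)-form killed by \(dF\) with \(k<\gamma\) is a multiple of \(dF\), and so
is zero or has weight at least \(d\). For \(d\leqslant3\) this leaves only
constant \(2\)-forms, and these occur only when \(F\) is a cubic in two linear
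forms. Thus we recover Xie's theorem. The same lemma gives the following
extension of the smooth case.

\begin{corollary}
Let \(D\subset\PP^n\) be a reduced hypersurface of degree
\(d\leqslant n+1\) whose singular locus is empty or has codimension at least
\(d\) in \(\PP^n\). Then \(\PP^n\setminus D\) is elliptic.
\end{corollary}

For \(d\geqslant3\), cones over smooth hypersurfaces of degree \(d\) in
\(\PP^{d-2}\) show that this codimension bound is sharp.

\medskip
\noindent\textbf{Classification in degrees four and five.}
\smallskip

The condition in Theorem~\ref{thm:main} is not always necessary. In low
degree we obtain an exact criterion. Campana calls a manifold \emph{special}
if it has no fibration onto a positive-dimensional orbifold of general type;
the definitions are recalled in Section~\ref{subsec:orbifold}.

\begin{theorem}\label{thm:five}
Let \(D\subset\PP^n\) be any hypersurface whose reduced support has degree at
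most five. Then \(\PP^n\setminus D\) is elliptic if and only if it is Oka, if
and only if it is special.
\end{theorem}

For quartics the answer is explicit.

\begin{theorem}\label{thm:four}
Let \(D=\{F=0\}\subset\PP^n\), \(n\geqslant2\), be a reduced quartic.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that \(F\) is not a polynomial in three linear forms. Then
\(\PP^n\setminus D\) fails to be Oka if and only if \(F=Q(Q-L^2)\) for a
quadratic form \(Q\) and a linear form \(L\).
\item Suppose that \(D\) is a plane quartic \(C\), or a cone over one. Then
\(\PP^n\setminus D\) is Oka if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(C\) has a triple point and does not contain three concurrent lines;
\item \(C\) has a point of type \(A_5\) or \(A_6\) whose tangent line is not
a component of \(C\);
\item \(C\) is projectively equivalent to \((yz-x^2)^2=x^3y\).
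\end{enumerate}
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Proof strategy.}
\smallskip

All three theorems are deduced from a statement about arbitrary
quasi-projective manifolds.

\begin{theorem}\label{thm:structure}
Let \(U\) be a connected quasi-projective manifold that is not Oka. Then
\(U\) has a fibration \(\pi:U\dashrightarrow S\), with \(\dim S\geqslant1\),
whose orbifold base \((S,\Delta)\) on any neat model has the following
properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(K_S+\Delta-\delta\fl\) is pseudoeffective for some
\(\delta\in(0,1)\).
\item If the general fibre \(C\) of a morphism \(S\to S'\) is a connected
curve, then \((K_S+\Delta)\cdot C>0\). In particular, \(K_S+\Delta\) is ample
when \(\dim S=1\).
\end{enumerate}
\end{theorem}

We study maps to \(U\) that are holomorphic except for jumps across real
hypersurfaces. An algebraic correspondence on \(U\) is \emph{bridgeable} if
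jumps along it can be removed by approximation. Such correspondences are
stable under composition and specialization. One of largest dimension
therefore determines a fibration \(\pi\), and \(U\) is Oka if the base is a
point.

The central step shows that the orbifold base is covered neither by elliptic
curves nor by arbitrarily long annuli. We cut such curves into strips, lift
each strip to \(U\) separately, and bridge the jumps within the fibres. The
cuts must move with the parameters, and the \(\lambda\)-lemma provides this
motion with a uniform loss. If (a) failed, the minimal model program and
bend-and-break would produce long annuli.

\medskip
\noindent\textbf{Relation with earlier constructions.}
\smallskip

We use two recent preprints as inputs: the local characterization of Oka
manifolds in \cite{ADGWX}, which builds on \cite{OpenAI}, and Xu's theorem on
free rational curves \cite{Xu}. They are stated as Theorems~\ref{thm:lap}
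and~\ref{thm:xu}. Removing a jump along an entire curve is akin to the scalar
substitution of \cite{ADGWX} and the trees of lines of
Alarc\'on--Forstneri\v c \cite{AF}. The construction of \(\pi\) follows the
pattern of Campana's quotients by chains of subvarieties. Buzzard and Lu used
orbifold bases to dominate fibred surfaces \cite{BL}. Ascent of the Oka
property in families of Lie groups, and in torus fibrations with a section,
is proved in \cite{Ubiquitous}. Our lifting argument needs neither a group
structure nor a section, and it allows multiple fibres.

The following question is left open here for degrees at least six.

\medskip
\noindent\textbf{Question.}
Is every special hypersurface complement Oka?
\medskip

For surfaces of any degree in \(\PP^3\), Corollary~\ref{cor:three} gives a
positive answer unless the complement fibres over a Calabi--Yau orbifold
surface.

\medskip
\noindent\textbf{Organization of the paper.}
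\smallskip

Section~\ref{sec:tools} collects the background. Section~\ref{sec:bridge}
constructs \(\pi\), Section~\ref{sec:lift} contains the lifting argument, and
Section~\ref{sec:curves} proves Theorem~\ref{thm:structure}. The results on
hypersurfaces follow in Section~\ref{sec:class}.

\section{Oka criteria and orbifold bases}\label{sec:tools}

\subsection{Analytic tools}

Write \(\mathbb D_r=\{t\in\C:|t|<r\}\).

\begin{theorem}[{\cite[Theorem~1.9]{ADGWX}}]\label{thm:lap}
Let \(U\) be a connected complex \(n\)-manifold and \(A\subset U\) a proper
closed analytic subset. Suppose that for each \(x\in U\setminus A\) there are
a neighborhood \(V\), radii \(R_\nu\to\infty\), and holomorphic maps
\[
h_{j,\nu}:V\times\mathbb D_{R_\nu}\to U,\qquad h_{j,\nu}(y,0)=y,
\qquad 1\leqslant j\leqslant n,
\]
converging locally uniformly on some fixed \(V\times\mathbb D_r\) to maps
\(h_j\) whose velocities \(\partial_th_j(x,0)\) span \(T_xU\). Then \(U\) is
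Oka. In particular, \(U\) is Oka if \(U\setminus A\) is.
\end{theorem}

We also use two standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A holomorphic map \(\phi(z)\) from a neighborhood of a compact convex
set to a manifold extends, near that set, to a map \(\phi(z,b)\) that is
submersive in an additional small vector variable \(b\); see
\cite[Section~2]{ADGWX}.
\item If \(f\) is a holomorphic submersion on a convex domain and holomorphic
maps \(f_\nu\) converge to \(f\), then on each relatively compact subdomain
\(f_\nu=f\circ\theta_\nu\) for large \(\nu\), with \(\theta_\nu\) holomorphic
and \(\theta_\nu\to\id\). To see this, solve \(f(z+v)=f_\nu(z)\) for \(v\) in
a holomorphic subbundle complementary to \(\ker df\).
\end{enumerate}

A \emph{parameter body} is the closed unit ball \(P\) of a complex norm on
some \(\C^m\). We need the Bers--Royden form of the \(\lambda\)-lemma
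\cite{BR} over such a body, and we recall why their argument applies.

\begin{lemma}\label{lem:lambda}
Let \(t_1,\ldots,t_N\), \(N\geqslant3\), be holomorphic functions on
\(\Int P\) with disjoint graphs. For \(p\in\frac13\Int P\) there are
homeomorphisms \(H_p\) of \(\C\), holomorphic in \(p\), with \(H_0=\id\) and
\(H_p(t_j(0))=t_j(p)\). Away from the points \(t_j(0)\) they form a smooth
family of diffeomorphisms. They are \(7\)-quasiconformal for
\(p\in\frac14P\).
\end{lemma}

\begin{proof}
The functions define a holomorphic map to the Teichm\"uller space of
\(\C\setminus\{t_1(0),\ldots,t_N(0)\}\). In the Bers embedding its norm is at
most \(6\), hence at most \(6\|p\|\) by the Schwarz lemma. On the ball of
radius \(2\), the Ahlfors--Weill section represents it by Beltrami
coefficients \(\mu_p\) that are holomorphic in \(p\), smooth off the
punctures, and of norm at most \(3\|p\|\). Let \(H_p\) solve the Beltrami
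equation, normalized at \(t_1\), \(t_2\), and \(\infty\). Smoothness follows
from elliptic regularity.
\end{proof}

\subsection{Orbifold bases}\label{subsec:orbifold}

The notions in this subsection are due to Campana \cite{Ca04,Ca11}. Let
\(U\) be a connected quasi-projective manifold, with a smooth compactification
\(X\) whose boundary has simple normal crossings. A \emph{fibration} is a
dominant rational map \(\pi:U\dashrightarrow S\) with irreducible general
fibres. Put \(s=\dim S\).

By flattening and resolution, we may take \(S\) smooth and projective and
\(\pi\) regular on a smooth modification \(X'\to X\), in such a way that every
prime divisor whose image in \(S\) has codimension at least two is exceptional
over \(X\). Let \(U'\subset X'\) be the preimage of \(U\). For a prime divisor
\(\Gamma\subset S\), let \(m_\Gamma\) be the least multiplicity in
\(\pi^*\Gamma\) of a prime divisor of \(U'\) dominating \(\Gamma\), with
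\(m_\Gamma=\infty\) if there is none. Set
\[
\Delta=\sum_\Gamma\Bigl(1-\frac1{m_\Gamma}\Bigr)\Gamma .
\]
We may arrange that \(\Delta\) has simple normal crossing support. Such a
model is called \emph{neat}, and \((S,\Delta)\) is its \emph{orbifold base}.
The manifold \(U\) is \emph{special} if there is no neat model of a fibration
with \(s\geqslant1\) and \(K_S+\Delta\) big. Specialness passes to the target
of a dominant morphism.

By generic smoothness there is a closed set \(Z\subset S\) of codimension at
least two such that every \(y\in S\setminus(Z\cup\fl)\) has a preimage in
\(U'\) near which, in local coordinates,
\begin{equation}\label{eq:normal}
\pi(u)=(u_1^m,u_2,\ldots,u_s).
\end{equation}
Here \(m=1\) if \(y\) is not on \(\Delta\). Otherwise \(y\) lies on a single
component \(\Gamma\), defined by the first coordinate, and \(m=m_\Gamma\).

The next lemma is a form of Campana's orbifold Kobayashi--Ochiai theorem.

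\begin{lemma}\label{lem:special}
If \(U\) is Oka, then it is special.
\end{lemma}

\begin{proof}
Suppose that \(K_S+\Delta\) is big and \(s\geqslant1\). The map \(U'\to U\) is
an isomorphism outside a set \(E\subset U\) of codimension at least two. By
transversality for Oka manifolds \cite[\S8.8]{Book}, there is a nondegenerate
\(f:\C^{\dim U}\to U\) with \(f^{-1}(E)\) of codimension at least two. The
meromorphic map \(g=\pi\circ f\) has rank \(s\), and all multiplicities of
\(g^*\Gamma\) are at least \(m_\Gamma\). After precomposing with the
coordinatewise exponential, \(g\) is transcendental. The truncated second main
theorem for nondegenerate meromorphic maps \cite[Chapter~3]{NW} gives
\(T_g(r,K_S+\Delta)=o(T_g(r))\) along a sequence \(r\to\infty\). This
contradicts bigness.
\end{proof}

\section{The bridging construction}\label{sec:bridge}

Let \(U\) be a connected quasi-projective manifold of dimension \(n\). A
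\emph{correspondence} is a closed irreducible subvariety of \(U\times U\) that
dominates both factors.

\subsection{Jumps and patching}

For \(a>0\), put
\[
\Pi_a=[-a,a]+i[-2,2],\qquad \Pi_a^\pm=\Pi_a\cap\{\pm\im t\geqslant1\}.
\]

\begin{definition}\label{def:bridge}
A correspondence \(R\) is \emph{bridgeable} if there are a dense Zariski-open
set \(R^\circ\subset R\) and a constant \(c\in(0,1]\) with the following
property. Let \(P\) be any parameter body, let \(a>0\), and let \((f_0,f_1)\)
be a holomorphic map from a neighborhood of \(P\times\Pi_a\) to \(R^\circ\).
Then there are maps \(G_\nu\) to \(U\), holomorphic near \(cP\times\Pi_a\),
that converge uniformly to \(f_0\) on \(cP\times\Pi_a^-\) and to \(f_1\) on
\(cP\times\Pi_a^+\).
\end{definition}

We call \((f_0,f_1)\) a \emph{jump} and \(R^\circ\) the \emph{good set} of
\(R\). It is essential that \(c\) depends only on \(R\).

Let \(\Pi\subset\C\) be any closed rectangle. A \emph{cut} of \(P\times\Pi\)
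is a set
\[
\{(p,\gamma(p,u)):p\in P,\ -1\leqslant u\leqslant1\},
\]
where \(\gamma\) is holomorphic near \(P\times[-1,1]\) and each
\(\gamma(p,\cdot)\) embeds \([-1,1]\) as a smooth arc with endpoints outside
\(\Pi\). Thus \((p,u)\) are holomorphic coordinates near the cut.

\begin{lemma}\label{lem:patch}
Let \(\Sigma\) be a finite union of disjoint cuts, let \(\Pi'\) be an open
neighborhood of \(\Pi\), and let
\(f:(\Int P\times\Pi')\setminus\Sigma\to U\) be holomorphic. Suppose that near
each cut there are holomorphic submersions \(f_0,f_1\) to \(U\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(f=f_0\) on the side \(\im u<0\), and \(f=f_1\) on the side
\(\im u>0\);
\item \((f_0,f_1)\) takes values in the good set of a bridgeable
correspondence with constant at least \(c\).
\end{enumerate}
Let \(0<c'<c\). Then, on every compact subset of
\((c'P\times\Pi)\setminus\Sigma\), the map \(f\) is a uniform limit of maps
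holomorphic near \(c'P\times\Pi\).
\end{lemma}

\begin{proof}
Choose disjoint thin collars of the cuts that miss the given compact set.
After rescaling \(u\), each collar is a copy of \(P\times\Pi_a\), and
Definition~\ref{def:bridge} provides maps \(G_\nu\) on \(cP\times\Pi_a\).
Choose a smoothly bounded strongly convex domain
\(\Omega\Subset\Int(cP)\times\Pi'\) that contains \(c'P\times\Pi\) and whose
closure misses the short ends of the collars. Let \(A\) be the part of
\(\Omega\) in the subcollars \(|\im u|<7/4\). Let \(B\) be the part outside
the subcollars \(|\im u|\leqslant5/4\).

By (F2), on a fixed neighborhood of \(\overline{A\cap B}\) we have
\(G_\nu=f\circ(\id+e_\nu)\) with \(e_\nu\to0\). The closures of
\(A\setminus B\) and \(B\setminus A\) are disjoint. A cutoff function and the
sup-norm estimate for \(\bar\partial\) on \(\Omega\) therefore split every
bounded holomorphic vector-valued function \(v\) on \(A\cap B\) as
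\(v=b_v-a_v\). Here \(a_v\) and \(b_v\) are holomorphic on \(A\) and \(B\),
and depend linearly and boundedly on \(v\); compare \cite[Lemma~4.6]{F03}.

For large \(\nu\), the map \(v\mapsto e_\nu\circ(\id+a_v)\) is a contraction
of a small ball, and its fixed point tends to zero. At the fixed point,
\(G_\nu\circ(\id+a_v)\) and \(f\circ(\id+b_v)\) agree on \(A\cap B\). Together
they give the required map on \(\Omega\).
\end{proof}

\subsection{Composition and specialization}

Let \(T\) be an irreducible variety dominating a correspondence \(R\), and let
\(T^\circ\subset T\) be smooth, dense, and open. Some locally closed
subvariety of \(T^\circ\) is a finite \'etale cover of a dense open subset of
\(R\). Every jump in that subset lifts to \(T^\circ\), because
\(P\times\Pi_a\) has convex neighborhoods. By (F1), we may then multiply \(P\)
by a small ball and make the lift submersive in the parameter. Thus, to prove
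that \(R\) is bridgeable,
\begin{equation}\label{eq:reduction}
\text{it suffices to treat jumps induced by maps to \(T^\circ\) that are
submersive in \(p\).}
\end{equation}

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The diagonal is bridgeable, and so is the transpose of a bridgeable
correspondence.
\item Let \(a_0,a_1,a_2:T\to U\) be dominant morphisms from an irreducible
variety, and let \(R_{ij}\) be the closure of the image of \((a_i,a_j)\). If
\(R_{01}\) and \(R_{12}\) are bridgeable, then so is \(R_{02}\).
\item A correspondence \(R'\) contained in a bridgeable correspondence \(R\)
is bridgeable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, using \(t\mapsto-t\) for the transpose.

For (b), choose \(T^\circ\) so that the \(a_i\) are submersions on it and
\((a_0,a_1)\), \((a_1,a_2)\) land in the good sets. Given \(\phi\) as in
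\eqref{eq:reduction}, cut along \(\im t=\pm\frac12\). Use \(a_0\phi\),
\(a_1\phi\), \(a_2\phi\) on the three pieces and apply Lemma~\ref{lem:patch}.

For (c), assume \(R'\ne R\). The normalized blowup of \(R\) along \(R'\) has a
smooth affine open subset \(\cT\), with a submersion \(\epsilon:\cT\to\A^1\),
such that \(T=\{\epsilon=0\}\) is irreducible and dominates \(R'\), while
\(\cT\setminus T\) maps into \(R^\circ\). Lift a jump to \(T\), and move it
for a short time along a vector field \(\xi\) with \(\xi\epsilon=1\). This
gives jumps in \(R^\circ\) converging to the given one. Each is bridged over
the same \(cP\), and a diagonal sequence bridges the limit.
\end{proof}

\subsection{The maximal fibration}

For a fibration \(\pi\), let \(R_\pi\) be the closure of the set of pairs of
points on a common general fibre.

\begin{proposition}\label{prop:quotient}
There is a fibration \(\pi:U\dashrightarrow S\) such that \(R_\pi\) is
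bridgeable and has the largest dimension among bridgeable correspondences. If
\(S\) is a point, then \(U\) is Oka.
\end{proposition}

\begin{proof}
Let \(R\) be bridgeable of maximal dimension \(n+r\). The irreducible
components of the general fibres of its second projection form an irreducible
covering family of \(r\)-dimensional subvarieties \(U_y\subset U\).
Parametrize them without repetition by a subvariety \(S\) of the Chow variety
of a compactification, and let \(\mathcal U\subset S\times U\) be the
universal family. By Lemma~\ref{lem:operations}(a) and (b), the pairs of
points on a common \(U_y\) form a bridgeable correspondence. It remains to
show that \(\mathcal U\to U\) is birational.

If it is not, then \(\mathcal U\times_U\mathcal U\) has a component
\(\mathcal V\), other than the diagonal, that dominates both factors. Its
general point consists of distinct members \(U_y,U_{y'}\) and a common point
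\(x\). Add points \(x_0\in U_y\) and \(x'\in U_{y'}\). By
Lemma~\ref{lem:operations}(b), the pairs \((x_0,x')\) form a bridgeable
correspondence. Fix a general \((y,x_0)\), and let \((x,y')\) run through an
irreducible component of the fibre of \(\mathcal V\) over \(y\). Then \(x'\)
sweeps out an irreducible variety containing both \(U_y\) and \(U_{y'}\), so
of dimension greater than \(r\). This contradicts maximality.

Now suppose that \(R=U\times U\) is bridgeable. Take \((x,x')\in R^\circ\),
and coordinate balls around \(x\) and \(x'\) whose product lies in
\(R^\circ\). For a small ball \(P\subset\C^n\) and a small vector \(v\), put
\[
f(p,t)=\begin{cases}
x+p+(e^{-it}-e^{-1})v,&\im t<0,\\
x'+p,&\im t>0.
\end{cases}
\]
Apply Lemma~\ref{lem:patch} to the squares
\([-\nu,\nu]+i[-\nu,\nu]\), cut along the real axis. We get holomorphic maps
\(F_\nu\), all defined over the same \(c'P\), that converge to \(f\) for
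\(|t+i|\leqslant\frac12\). For large \(\nu\), the maps
\(p\mapsto F_\nu(p,-i)\) have inverses \(\psi_\nu\) on a fixed neighborhood of
\(x\). The families \(F_\nu(\psi_\nu(y),t-i)\) are as in
Theorem~\ref{thm:lap}, with limiting velocity \(-ie^{-1}v\). Here \(v\) can
run through a basis, and \(x\) through a dense Zariski-open set. Hence \(U\)
is Oka.
\end{proof}

\section{Lifting from the orbifold base}\label{sec:lift}

Fix a neat model of the fibration of Proposition~\ref{prop:quotient}, with
\(U'\), \(\Delta\), and \(Z\) as in Section~\ref{subsec:orbifold}. A map to
\(U'\) and its composite with \(U'\to U\) will be denoted by the same letter.

Let \(\cT\) be a smooth irreducible variety with a smooth irreducible divisor
\(T=\{\epsilon=0\}\). Let \(\cC\to\cT\) be either \(\cT\times\C^*\) or a
smooth family of elliptic curves, and let \(\cC_T\) be its part over \(T\).

\begin{definition}
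A rational map \(g:\cC\dashrightarrow S\) is a \emph{parabolic family} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item its restriction to \(\cC_T\) is dominant and is nonconstant on a general
fibre of \(\cC_T\to T\);
\item there is a Zariski-closed set \(N\subset\cC\), disjoint from \(\cC_T\),
such that on \(\cC^\circ=\cC\setminus(N\cup\cC_T)\) the map \(g\) is regular,
avoids \(Z\cup\fl\), and has \(g^*\Gamma\) divisible by \(m_\Gamma\) whenever
\(m_\Gamma<\infty\).
\end{enumerate}
\end{definition}

Condition (ii) is not imposed on the limiting curves over \(T\). In the
multiplicative case it holds on annuli that exhaust \(\C^*\) as
\(\epsilon\to0\).

\begin{proposition}\label{prop:lift}
The orbifold \((S,\Delta)\) carries no parabolic family.
\end{proposition}

The proof occupies the rest of this section. Given a parabolic family, we
construct a bridgeable correspondence strictly containing \(R_\pi\).

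\subsection{Algebraic local lifts}

Put \(r=n-s\). Near any point of \(\cC^\circ\), the first coordinate of \(g\)
in the chart \eqref{eq:normal} is an \(m\)-th power \(k^m\). So
\(\cC^\circ\times_SU'\) has a branch \(u_1=k\) that is smooth over
\(\cC^\circ\). Consider the normalization of the component of this fibre
product that dominates \(\cC^\circ\). Its smooth locus over \(\cC^\circ\)
surjects onto \(\cC^\circ\), and is covered by Zariski-open sets that are
\'etale over \(\cC^\circ\times\A^r\). Finitely many translates in \(\A^r\) of
these \'etale maps cover \(\cC^\circ\times\A^r\). Replacing \(\cT\) by
\(\cT\times\A^r\), we obtain a surjective \'etale morphism and a lift of
\(g\),
\[
Y\longrightarrow\cC^\circ,\qquad h:Y\longrightarrow U',
\]
with \(h\) dominant on each component of \(Y\).

Each component of \(Y\times_\cC Y\) defines, through \((h,h)\), a
correspondence contained in \(R_\pi\). These finitely many correspondences are
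bridgeable by Lemma~\ref{lem:operations}(c). Choose a hypersurface
\(B\subset\cC\), containing \(N\) but not \(\cC_T\), such that over
\(\cC^\circ\setminus B\) the variety \(Y\) is a finite covering,
\(h:Y\to U\) is a submersion, and all pairs \((h(y),h(y'))\) over a common
point lie in the corresponding good sets.

We may replace \(\cT\) by a finite cover and \(T\) by a prime divisor above
it, and we may remove closed sets not containing \(T\). We can therefore
assume the following.
\begin{itemize}
\item Over \(\cT\setminus T\), the set \(B\) is a union of disjoint sections,
and \(Y\) is a finite covering over each section not contained in \(N\).
\item In the multiplicative case each section is an integral power of
\(\epsilon\) times a unit. In the elliptic case each is regular on \(\cT\).
\end{itemize}

Let \(\cW\) be the set of \((u,x)\in U'\times\cC\) such that \(\pi\) is smooth
at \(u\), \(g\) is regular at \(x\), and \(\pi(u)=g(x)\). It is smooth over
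\(\cC\). Both \(\cW\) and its divisor \(\cW_T\) over \(T\) are irreducible.
The components of \(\cW\times_\cC Y\) define finitely many further bridgeable
correspondences in \(R_\pi\), through \((u,h(y))\) and \((h(y),u)\). Let
\(B'\subset\cW\) be the closure of the set of \((u,x)\), with
\(x\in\cC^\circ\), above which one of these pairs is outside its good set.
That set is constructible, nowhere dense, and disjoint from the divisor
\(\cW_T\). Hence \(B'\) does not contain \(\cW_T\).

The irreducible variety
\[
T_2=\cW_T\times_T\cW_T=\{(u_0,x_0,u_1,x_1)\}
\]
defines a correspondence \(R\) through \((u_0,u_1)\). The locus \(x_0=x_1\)
shows that \(R\supset R_\pi\), and condition (i) shows that \(R\ne R_\pi\). We
shall prove that \(R\) is bridgeable.

Choose a dense open set \(T_2^\circ\subset T_2\) on which \(x_0\ne x_1\),
\(x_j\notin B\), and \((u_j,x_j)\notin B'\), and on which both \(u_j\) are
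submersions to \(U\). We also require that \((x_0,x_1)\) lie in an open subset
of \(\cC\times_\cT\cC\) carrying a vector field \(\xi\) with
\(\xi\epsilon=1\).

\subsection{A bridge in the base}

By \eqref{eq:reduction}, consider a map \((u_0,x_0,u_1,x_1)\) to
\(T_2^\circ\) that is submersive in \(p\). It is defined near
\(P\times\Pi^3\) for some closed rectangles
\[
\Pi_a\Subset\Pi^1\Subset\Pi^2\Subset\Pi^3\subset\{|\im t|<3\pi/4\}.
\]
Adjoin a variable \(b\), with \(|b|\leqslant1\), to \(p\). Move \((x_0,x_1)\)
along \(\xi\) for time \(\epsilon_0e^b\), where \(\epsilon_0\ne0\) is small.
The resulting map to \(\cC\times_\cT\cC\) is submersive in \(p\) and lies over
\(\cT\setminus T\). Represent its two points by holomorphic functions
\(\zeta_0,\zeta_1\) with values in the universal cover \(\C\) of the fibre. In
the elliptic case, choose the linear coordinate and a basis of periods
holomorphically in \((p,t,\epsilon_0)\), including \(\epsilon_0=0\). The
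functions \(\zeta_0\), \(\zeta_1\), \((\zeta_1-\zeta_0)^{-1}\) and their
derivatives are bounded independently of \(\epsilon_0\).

We interpolate between \(\zeta_0\) and \(\zeta_1\) by means of
\[
\Phi(z)=\frac1{\sqrt\pi}\int_{-\infty}^ze^{-v^2}\,dv,
\qquad \tau_M(t)=\Phi(-iM\sinh t).
\]
Recall that \(\Phi(-z)=1-\Phi(z)\), and that \(1-\Phi(z)\sim\Phi'(z)/(2z)\) as
\(z\to\infty\) in the closed right half-plane. For
\(\pi/4<\im t<3\pi/4\), the point \(-i\sinh t\) lies in the sector
\(|\arg z|<\pi/4\). Hence, locally uniformly as \(M\to\infty\),
\begin{equation}\label{eq:tame}
\tau_M\to1\quad\Bigl(\frac\pi4<\im t<\frac{3\pi}4\Bigr),\qquad
\tau_M\to0\quad\Bigl(\frac\pi4<-\im t<\frac{3\pi}4\Bigr).
\end{equation}
Since \(\Phi'\) has no zeros, the same asymptotic formula gives
\(\kappa>0\) such that
\begin{equation}\label{eq:fast}
|\tau_M'(t)|\geqslant\kappa M\dist(\tau_M(t),\{0,1\})
\qquad(|\im t|\leqslant1).
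\end{equation}

Let \(\Xi(p,t)\in\cC\) be the point of the same fibre with coordinate
\[
(1-\tau_M(t))\,\zeta_0(p,t)+\tau_M(t)\,\zeta_1(p,t).
\]
The map \(\Xi\) is a submersion. For fixed \(M\), it tends to a map into
\(\cC_T\) as \(\epsilon_0\to0\). We may thus choose
\(\epsilon_0=\epsilon_0(M)\to0\) so that \(\Xi\) avoids \(N\) on
\(P\times\Pi^3\). Then \(\Xi\) takes values in \(\cC^\circ\).

The analytic set \(\Xi^{-1}(B)\) is a locally finite disjoint union of sets
\[
\{\tau_M(t)=\alpha(p,t)\},\qquad
\alpha=\frac{\beta-\zeta_0}{\zeta_1-\zeta_0},
\]
where \(\beta\) runs through all lifts to \(\C\) of the sections forming
\(B\). There are constants \(\rho,C>0\), independent of \(\beta\) and of large
\(M\), such that
\begin{equation}\label{eq:slow}
\dist(\alpha,\{0,1\})\geqslant\rho,\qquad |d\alpha|\leqslant C(1+|\alpha|).
\end{equation}
The first bound holds because \(x_0\) and \(x_1\) avoid the closed set \(B\).
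For the second, \(d\beta\) is bounded in the multiplicative case, since
\(d\log\epsilon=db\). In the elliptic case, \(\beta\) is one of finitely many
bounded functions plus an integral combination of the basic periods, with
coefficients \(O(1+|\beta|)\).

Let \(M\) be large. By \eqref{eq:tame} and \eqref{eq:slow}, the set
\(\Xi^{-1}(B)\) lies in \(|\im t|<0.8\). By \eqref{eq:fast} and
\eqref{eq:slow}, at its points \(\tau_M'\ne0\) and
\(|d\alpha|=O(1/M)|\tau_M'|\). So it is locally a graph \(t=t(p)\) of slope
\(O(1/M)\). A local graph starting in \(P\times\Pi^2\) continues over the
whole convex set \(P\) without leaving \(\Pi^3\). Consequently the components
of \(\Xi^{-1}(B)\) meeting \(P\times\Pi^2\) are finitely many disjoint graphs
\begin{equation}\label{eq:graphs}
t=t_j(p),\qquad |t_j(p)-t_j(0)|=O(1/M),
\end{equation}
with a bound uniform in \(j\).

\subsection{Moving cuts}

Add constant functions to the \(t_j\), with values in \(\Pi^2\) at distance at
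least \(M^{-1/2}\) from one another and from the points \(t_j(0)\), until no
more can be added. By \eqref{eq:graphs}, all graphs remain disjoint. Let
\(H_p\) be given by Lemma~\ref{lem:lambda}. For \(p\in\frac14P\), these maps
are \(7\)-quasiconformal and move an \(M^{-1/2}\)-dense subset of \(\Pi^2\) by
\(O(1/M)\). By compactness of normalized quasiconformal maps, they tend to the
identity on \(\Pi^2\), uniformly in \(p\). In particular,
\(\Pi_a\Subset H_p(\Pi^1)\Subset\Pi^2\) for large \(M\).

Cut \(\Pi^1\) along the segments \(\im t=\pm0.9\). Between them, add disjoint
almost horizontal segments that cross \(\Pi^1\), miss the points \(t_j(0)\),
and leave at most one of these points in each closed strip. Move the segments
and strips by \(H_p\), for \(p\in\frac14P\).

On a neighborhood of each moving strip between two consecutive segments,
\(\Xi\) lifts to \(Y\). This is clear if the strip misses \(\Xi^{-1}(B)\),
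since it is simply connected. Otherwise it contains exactly one graph of
\(\Xi^{-1}(B)\). A lift exists along this graph, because \(Y\) is a covering
over the corresponding section of \(B\). It extends to a neighborhood of the
graph because \(Y\) is \'etale. The rest of the strip has fundamental group
generated by a small loop around the graph, and \(Y\) is a covering there, so
the lift extends throughout. Composing with \(h\) gives a map \(f\) to \(U\)
on each of these strips.

It remains to define \(f\) on the two outer pieces. By \eqref{eq:tame}, we
have \(\Xi\to x_0\) and \(g\circ\Xi\to\pi\circ u_0\) where \(\im t<-\pi/4\).
Apply (F2) to the submersion \(\pi\circ u_0\). On
\(P\times(\Pi^2\cap\{\im t\leqslant-0.8\})\) we get submersions
\(u_0'=u_0\circ\theta_M\) with \(u_0'\to u_0\) and
\(\pi\circ u_0'=g\circ\Xi\). For large \(M\), the map \((u_0',\Xi)\) takes
values in \(\cW\setminus B'\). Put \(f=u_0'\) on the lowest piece. Define
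\(f=u_1'\) on the highest piece in the same way.

The moving segments are smooth in the arc variable and holomorphic in \(p\).
Their Bernstein polynomials in the arc variable approximate them in \(C^1\)
and remain holomorphic in \(p\). So an arbitrarily small perturbation turns
them into disjoint cuts of \(\frac14P\times\Pi_a\), lying in \(|\im t|<1\) and
avoiding \(\Xi^{-1}(B)\). The maps just constructed are still defined on the
perturbed pieces. They are submersions along the cuts. By the choice of \(B\)
and \(B'\), each jump lies in the good set of one of our finitely many
correspondences.

Let \(c\) be the least of the constants of these correspondences. It does not
depend on the given jump or on \(M\). By Lemma~\ref{lem:patch}, there are maps
holomorphic near \(\frac c5P\times\Pi_a\) that are arbitrarily close to
\(u_0'\) over \(\Pi_a^-\) and to \(u_1'\) over \(\Pi_a^+\). Letting
\(M\to\infty\) shows that \(R\) is bridgeable. Since \(\dim R>\dim R_\pi\),
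this contradicts Proposition~\ref{prop:quotient} and proves
Proposition~\ref{prop:lift}. \qed

\section{Rational curves in the orbifold base}\label{sec:curves}

\subsection{Curves of nonpositive degree}

The following theorem was proved for surfaces by Keel--McKernan \cite{KM} and
for terminal threefolds by Jovinelly--Lehmann--Riedl \cite{JLR}.

\begin{theorem}[{Xu \cite[Theorem~1.1]{Xu}}]\label{thm:xu}
The smooth locus of a complex klt Fano variety contains a free rational curve.
\end{theorem}

Orbifold versions are treated by Chen--Tseng \cite{CT}. The version we need
follows by passing to a cone.

\begin{lemma}\label{lem:cone}
Let \((V,B)\) be a projective klt pair of positive dimension, with
\(B=\sum(1-1/m_i)B_i\) and \(L=-(K_V+B)\) ample. Then a dense open subset of
\(V\) is covered by nonconstant maps \(g:\PP^1\to V_{\mathrm{reg}}\) that
avoid a prescribed closed set of codimension at least two and have \(g^*B_i\)
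divisible by \(m_i\).
\end{lemma}

\begin{proof}
Let \(W\) be the projective cone that compactifies
\(\operatorname{Spec}\bigoplus_{j\geqslant0}H^0(V,\lfloor jL\rfloor)\) by an
ample divisor \(V_\infty\cong V\). The affine cone is klt \cite{Seifert}. The
different on \(V_\infty\) is \(B\), so \(W\) is also klt along \(V_\infty\),
by inversion of adjunction. Moreover \(-K_W\sim_{\mathbb Q}2V_\infty\). Hence
Theorem~\ref{thm:xu} applies to \(W\).

Away from the vertex, \(W\) maps to \(V\) with affine curves as fibres. The
pullback of \(B_i\) has multiplicity \(m_i\), the denominator of its
coefficient in \(L\). General deformations of a free curve avoid the vertex
and any prescribed set of codimension two \cite[II.3.7]{Kollar}. Their
projections have the required properties.
\end{proof}

Call a nonconstant map \(g:\PP^1\to S\setminus Z\) \emph{admissible} if its
image is not contained in the support of \(\Delta\), if \(g^*\Gamma\) is
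divisible by \(m_\Gamma\) whenever \(m_\Gamma<\infty\), and if
\((K_S+\Delta)\cdot g\leqslant0\).

\begin{lemma}\label{lem:mmp}
If Theorem~\ref{thm:structure}\textup{(a)} fails for \((S,\Delta)\), then some
irreducible family of admissible curves dominates \(S\).
\end{lemma}

\begin{proof}
For each \(j\geqslant2\), the pair \((S,\Delta-\frac1j\fl)\) is klt and its
log canonical class is not pseudoeffective. By \cite[Corollary~1.3.3]{BCHM}, it
has a birational contraction \(S\dashrightarrow S_j\) to a Mori fibre space.
Let \(V\) be a general fibre, and let \(B\) and \(E\) be the divisors induced
on it by \(\Delta-\fl\) and \(\fl\). The pair \((V,B+(1-\frac1j)E)\) is klt
with anti-ample log canonical class. Since the relative Picard number is one,
\(K_V\), \(B\), and \(E\) are numerically multiples of one ample class. In
particular, \((V,B)\) satisfies the hypothesis of Lemma~\ref{lem:cone}.

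We claim that \(-(K_V+B+E)\) is nef for some \(j\). Otherwise there are
\(t_j\in(1-\frac1j,1)\) with \(K_V+B+t_jE\equiv0\). The ascending chain
condition for log canonical thresholds \cite[Theorem~1.1]{HMX} shows that
\((V,B+E)\) is log canonical for large \(j\). The coefficients of the divisors
\(B+t_jE\) lie in a set satisfying the descending chain condition. For
numerically trivial log canonical pairs of bounded dimension, they must then
lie in a finite set \cite[Theorem~1.5]{HMX}. This is impossible, since
\(t_j<1\) and \(t_j\to1\).

Fix \(j\) as in the claim. Outside a set of codimension at least two, \(S_j\)
is an open subset of \(S\setminus Z\). This set meets a general \(V\) in
codimension at least two. Lemma~\ref{lem:cone} therefore gives admissible
curves through general points of general fibres. Admissible curves form
countably many irreducible families, so one of these dominates \(S\).
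\end{proof}

\subsection{Degeneration to long annuli}

We apply Mori's bend-and-break, holding fixed all but one of the points that
map to \(\fl\).

\begin{lemma}\label{lem:break}
If admissible curves dominate \(S\), then \((S,\Delta)\) carries a parabolic
family.
\end{lemma}

\begin{proof}
Put \(k=\fl\cdot g\). Consider admissible curves \(g\), together with
effective divisors \(A_\Gamma\) and points \(z_1,\ldots,z_k\) on \(\PP^1\),
such that
\[
g^*\Gamma=m_\Gamma A_\Gamma\quad(1<m_\Gamma<\infty),\qquad
g^*\fl=z_1+\cdots+z_k .
\]
Let \(\mathcal M\) be a component of this space on which \(g\mapsto g(0)\) is
dominant. The space of maps has dimension at least \(s-K_S\cdot g\) at \(g\)
\cite[II.1]{Kollar}. Equality of two effective divisors of degree \(l\) on
\(\PP^1\) is locally given by \(l\) equations. Hence
\[
\dim\mathcal M\geqslant s-(K_S+\Delta)\cdot g+k\geqslant s+k .
\]

Work over an algebraic closure of \(\C(S)\), and let \(y\) be the geometric
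generic point of \(S\). Then \(\mathcal M\) contains a curve on which
\(g(0)=y\) and \(z_2,\ldots,z_k\) are constant. For \(k\geqslant1\) this
follows from the dimension estimate; for \(k=0\), use reparametrizations. The
map \(g\) varies along this curve, and \(z_2,\ldots,z_k\ne0\).

Let \(C\) be the smooth completion of this curve. By the rigidity lemma,
\(C\times\PP^1\dashrightarrow S\) is undefined at some point \((o,0)\). In a
resolution, the exceptional fibre over this point is connected, and its image
contains \(y\) and is not a point. So some exceptional curve maps onto a curve
through \(y\). By Newton--Puiseux expansion, after a ramified base change this
exceptional curve is dominated by the divisor \(\epsilon=0\) in coordinates
\[
z=z_0(\epsilon)+\epsilon^lw,\qquad l>0,\quad z_0(0)=0,
\]
where \(\epsilon\) is a local parameter at \(o\).

In the coordinate \(w\), the points \(z_2,\ldots,z_k\) tend to \(\infty\) as
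\(\epsilon\to0\). If \(z_1\) has a finite limit in this coordinate, replace
\(z_0\) by \(z_1\), which places it at \(w=0\). Thus the closure of these
\(k\) sections does not meet \(\{\epsilon=0\}\times\C^*\). Spreading out over
a generically finite cover of \(S\) gives a rational map
\(\cT\times\C^*\dashrightarrow S\) that satisfies (ii), with \(N\) this
closure. It satisfies (i) because the limiting curve is nonconstant and passes
through \(y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the fibration of Proposition~\ref{prop:quotient}. Its base has positive
dimension because \(U\) is not Oka. Part (a) follows from
Proposition~\ref{prop:lift} and Lemmas~\ref{lem:mmp} and~\ref{lem:break}.

For (b), suppose that \((K_S+\Delta)\cdot C\leqslant0\). By (a), this number
is zero and \(\fl\cdot C=0\). A general \(C\) avoids \(Z\) and is transverse
to \(\Delta\). So \((C,\Delta|_C)\) is a genus-one curve without orbifold
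points, or \(\PP^1\) with multiplicities \((2,2,2,2)\), \((3,3,3)\),
\((2,4,4)\), or \((2,3,6)\). In each case it is covered by an elliptic curve
with exactly these ramification indices. Spread this cover out over a variety
\(T\) dominating the image of \(S\) in \(S'\), and put \(\cT=T\times\A^1\).
The result is a parabolic family, contrary to Proposition~\ref{prop:lift}.
\end{proof}

\section{Classification of hypersurface complements}\label{sec:class}

Throughout this section, \(D=\{F=0\}\subset\PP^n\) is reduced of degree \(d\).

\subsection{Proof of the main theorem}

The fibres of a fibration \(\pi:\PP^n\dashrightarrow S\), with
\(s=\dim S\geqslant1\), form a foliation. It is defined by a form
\(\omega\in H^0(\PP^n,\Omega^s(e))\) that does not vanish on any divisor. Let
\(D_\pi=\{F_\pi=0\}\) be the union of the components of \(D\) that do not
dominate \(S\).

\begin{proposition}\label{prop:degree}
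Suppose that \(\PP^n\setminus D\) is not Oka. Then the fibration of
Theorem~\ref{thm:structure} satisfies
\[
s+1\leqslant e<\deg D_\pi ,
\]
and \(D_\pi\) is invariant under the foliation.
\end{proposition}

\begin{proof}
The first inequality is Bott's formula. Let \(G\subset\PP^n\) be a prime
divisor that does not dominate \(S\). By neatness it dominates a divisor
\(\Gamma\), and at its general point \(\pi\) has the form
\((u_1^{m_G},u_2,\ldots,u_s)\). There \(\omega\) is a unit times
\(du_1\wedge\cdots\wedge du_s\), so \(G\) is invariant. It also follows that,
for a general line \(\ell\),
\[
-e=\pi^*K_S\cdot\ell+\sum_G(m_G-1)\deg G .
\]
Put \(\Delta'=\Delta-\delta\fl\). If \(G\not\subset D\), then
\(m_G\geqslant m_\Gamma\), so the coefficient of \(G\) in \(\pi^*\Delta'\) is
at most \(m_G-1\). If \(G\subset D\), this coefficient is less than \(m_G\).
The images of general lines cover a dense subset of \(S\), so
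pseudoeffectivity gives
\[
0\leqslant\pi^*(K_S+\Delta')\cdot\ell\leqslant-e+\deg D_\pi .
\]
Since \(e>0\), we have \(D_\pi\ne0\), and then the last inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the complement is not Oka. View \(\omega\) as a polynomial form
of weight \(e\) on \(\C^{n+1}\) whose contraction with the Euler field
vanishes. By invariance, \(F_\pi\) divides \(dF_\pi\wedge\omega\). Hence
\[
\eta=\frac{dF\wedge\omega}{F_\pi}
\]
is a polynomial form with \(dF\wedge\eta=0\). Its weight is
\(d+e-\deg D_\pi<d\). It is nonzero, because its contraction with the Euler
field is \((\deg F)(F/F_\pi)\,\omega\). This contradicts the hypothesis. The
complement is therefore Oka, and it is elliptic because it is Stein.
\end{proof}

\subsection{Degree at most five}

\begin{lemma}\label{lem:big}
In Theorem~\ref{thm:structure}, suppose that \(s=1\), or that \(U\) has \(s\)
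algebraically independent regular functions that are constant on the general
fibres of \(\pi\). Then \(U\) is not special.
\end{lemma}

\begin{proof}
The first case is part (b) of that theorem. In the second case, the functions
descend to \(S\). They have no pole along a divisor dominated by a divisor of
\(U'\), so their poles lie in \(\fl\). Thus \(\fl\) is big, and by part (a) so
is \(K_S+\Delta\).
\end{proof}

We use the known description of foliations with small \(e\). If \(e=s+1\), the
foliation is given by a linear projection to \(\PP^s\). If \(e=s+2\), then by
\cite[Theorem~6.2]{LPT} there are two possibilities. Either it is given by a
map
\[
[l_1:\cdots:l_s:Q]:\PP^n\dashrightarrow\PP(1,\ldots,1,2),
\]
with \(l_i\) linear and \(Q\) quadratic, or it is the linear pullback of the
foliation of a global vector field on \(\PP^{s+1}\). An invariant hypersurface
of a linear pullback is a cone.

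\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put \(U=\PP^n\setminus D\). By Lemma~\ref{lem:special}, we need only show that
\(U\) is Oka if it is special. If \(D\) is a cone, then \(U\) is a line bundle
over a hypersurface complement in \(\PP^{n-1}\). Specialness passes to the
base, and the Oka property lifts from it \cite[Theorem~5.6.5]{Book}. So we may
assume that \(D\) is not a cone.

Suppose that \(U\) is not Oka. We verify the hypothesis of
Lemma~\ref{lem:big}, and may assume \(s\geqslant2\). By
Proposition~\ref{prop:degree}, \(s+1\leqslant e\leqslant4\). If \(e=s+1\),
then \(\pi\) is a linear projection, and it maps \(U\) to the affine variety
\(\PP^s\setminus\{F_\pi=0\}\). This provides the required functions. The
remaining case is \(s=2\), \(e=4\), \(D=D_\pi\).

Suppose first that \(n=3\). The foliation comes from a global vector field.
The Zariski closure of its flow is a connected commutative linear group that
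preserves \(D\) and has one-dimensional general orbits. Hence it is unipotent
or a one-dimensional torus. If it is unipotent, every invariant rational
function on the affine variety \(U\) is a quotient of invariant regular
functions, which suffices. If it is a torus, let a finite cover act diagonally
on \(\C^4\), fixing \(F\). Weights of both signs occur, since otherwise \(F\)
would involve only the variables of weight zero. So there are three
algebraically independent invariant monomials \(\mu\). Two of the invariant
regular functions \(\mu^5/F^{\deg\mu}\) are then algebraically independent.

Suppose next that \(n\geqslant4\). Since \(D\) is not a cone, the foliation is
given by \([l_1:l_2:Q]\), and these forms involve all variables. Completing
squares gives
\[
Q=y_1^2+\cdots+y_r^2+l_1a(z)+l_2b(z)+q(l_1,l_2),
\]
where \(a,b\) span the linear forms in the remaining \(r'\leqslant2\)
variables \(z\), and \(r+r'\geqslant3\). As \(r\geqslant1\), the map
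\((l_1,l_2,Q):\C^{n+1}\to\C^3\) is surjective and equidimensional. A fibre can
be reducible only if \(r=1\) and \(l_1=l_2=0\), or if \(r=2\),
\(l_1a+l_2b\equiv0\), and \(Q=q\). Both conditions have codimension at least
two in \(\C^3\). Therefore each prime divisor not dominating \(\C^3\) is the
full preimage of a divisor. It follows that \(D=\{G(l_1,l_2,Q)=0\}\) for a
weighted homogeneous polynomial \(G\). Thus \(U\) maps dominantly to the
affine surface \(\PP(1,1,2)\setminus\{G=0\}\), which again provides the
required functions.
\end{proof}

The same lemma gives a partial result for surfaces of any degree in
\(\PP^3\).

\begin{corollary}\label{cor:three}
A special smooth affine threefold is Oka, except possibly when it fibres over
an orbifold surface \((S,\Delta)\) with \(\kappa(K_S+\Delta)=0\) and
\(K_S+\Delta-\delta\fl\) pseudoeffective for some \(\delta>0\).
\end{corollary}

\begin{proof}
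If it is not Oka, apply Theorem~\ref{thm:structure}. Lemma~\ref{lem:big}
excludes \(s=1\) and \(s=3\). For \(s=2\), abundance for log surfaces gives
\(\kappa(K_S+\Delta)\geqslant0\). Specialness excludes the value \(2\), and
part (b), applied to the Iitaka fibration, excludes the value \(1\).
\end{proof}

\subsection{Quartics}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If \(F=Q(Q-L^2)\), the nonconstant function \(Q/(Q-L^2)\) on the complement
omits \(0\) and \(\infty\), and takes the value \(1\) only with even
multiplicity. By Nevanlinna's second main theorem, it is constant on every
entire curve. So the complement is not Oka, in any dimension.

\medskip
\noindent\textbf{Step 1: at least four variables.}
\smallskip

Let \(F\) be as in (a), with non-Oka complement, and apply
Proposition~\ref{prop:degree}. Suppose that \(e=s+1\). Then either \(s=2\) and
\(F=F_\pi\), or \(s=1\) and \(F\) is a binary cubic times a linear form. In
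both cases \(F\) depends on three linear forms, which is excluded. So \(s=1\),
\(e=3\), and \(F=F_\pi\). The foliation is not pulled back from \(\PP^2\), so
it is a pencil spanned by \(Q\) and \(L^2\). No member other than \(L^2\) has
rank at most two, since the pencil would then involve only three linear forms.
Each component of \(D\) is therefore \(\{L=0\}\) or an irreducible quadric of
the pencil. As \(D\) is reduced of degree four, it consists of two such
quadrics. This proves (a).

\medskip
\noindent\textbf{Step 2: plane quartics with a \(\C^*\)-fibration.}
\smallskip

For (b), passing to the base of a vector bundle reduces us to
\(U=\PP^2\setminus C\). Suppose that \(U\) maps to a curve with general fibre
\(\C^*\), and that the orbifold base has \(\deg(K_S+\Delta)\leqslant0\). Then
\(U\) is not of log general type. A fibration onto an orbifold curve of
general type would contract these copies of \(\C^*\), and so would coincide
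with the given one. Hence \(U\) is special, and it is Oka by
Theorem~\ref{thm:five}.

In case (i), this applies to the projection from the triple point, which is a
submersion omitting at most two values. In case (iii), it applies to
\((yz-x^2)^2/(x^3y)\). This function omits \(1\), has a double fibre over
\(0\), and has a reduced component in every other fibre, including the line
\(y=0\) over \(\infty\).

If \(C\) contains three concurrent lines, then \(U\) is not Oka by Picard's
theorem. From now on, all singular points of \(C\) are of type \(A_k\).

\medskip
\noindent\textbf{Step 3: a point of type \(A_k\) with \(k\geqslant5\).}
\smallskip

Suppose that the tangent line is a component of \(C\). It is then an
inflectional tangent of an irreducible cubic, and
\(U=\C^2\setminus\{y^2=f(x)\}\) with \(\deg f=3\). If \(f\) has a triple root,
say \(f=x^3\), then \(y^2/x^3\) has an orbifold base of general type, with
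multiplicities \((2,3,\infty)\). Otherwise the boundary of \(U\) in
\(\PP(1,2,3)\) is log canonical, with ample log canonical class \(\OO(1)\). In
neither case is \(U\) special.

Suppose that the tangent line is not a component. Locally \(C\) is
\((y-\varphi(x))^2=\psi(x)\), with \(\psi\) of order \(k+1\) and tangent line
\(y=0\). B\'ezout's theorem forces \(\varphi\) to have order two. Choose
projective coordinates in which the point is \([0:0:1]\) and the osculating
conic of \(y=\varphi(x)\) is \(Q=yz-x^2=0\). On \(z=1\), quartics have the
basis \(Q^ix^ay^b\), with \(a\leqslant1\) and \(2i+a+b\leqslant4\). Give the
local coordinates \((x,Q)\) the weights \((1,w)\), with \(w=3\) or \(4\). The
basis elements have the distinct leading terms \(Q^ix^{a+2b}\), and \(F\) has
weighted order at least \(2w\) when \(k+1\geqslant2w\).

If \(k\geqslant7\), taking \(w=4\) shows that \(F\) is a quadratic form in
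\(Q\) and \(y^2\). It then has the exceptional shape treated at the start of
the proof. If \(k=5\) or \(6\), taking \(w=3\) shows that \(F\) is a quadratic
form in \(Q\), \(xy\), and \(y^2\). On the chart \(y=1\), with coordinates
\((x,Q)\), the curve is an affine conic. It is not a pair of parallel lines,
for then \(C\) would consist of two conics meeting only at our point, and
\(k\) would be \(7\). Every other affine conic has Oka complement
\cite[Theorem~6.1]{Xie}. Hence \(U\) is Oka by Theorem~\ref{thm:lap}.

\medskip
\noindent\textbf{Step 4: all points have \(k\leqslant4\).}
\smallskip

Blow up each singular point \(y^2=x^{k+1}\) with weights proportional to
\((2,k+1)\). The reduced total transform \(B\) of \(C\) is a log canonical
boundary. The class \(K+B\) has degree one on a general line, and
\[
(K+B)^2=1-\sum\frac{(k-1)^2}{2(k+1)} .
\]
The terms for \(k=1,2,3,4\) are \(0,\frac16,\frac12,\frac9{10}\). If their sum
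is less than one, then \(U\) is of log general type and is not Oka.

Assume that the sum is at least one. If \(C\) is irreducible, the genus
formula leaves only the configuration \(A_4+A_2\). Such a quartic is
projectively unique \cite[\S2.2]{Namba}, and it is the curve in (iii). If
\(C\) is reducible, it has no \(A_4\) and at most one \(A_2\), so it has two
tacnodes. It then consists of a smooth conic and a second, possibly reducible,
conic tangent to the first at two points. Their pencil contains the double
line through these points. Thus \(F=Q(Q-L^2)\), and \(U\) is not Oka.
\end{proof}

\end{document}
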